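# Friction dependence of the force-balance threshold in random contact networks of hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of contacts that frictional spheres need in order to carry a pressure is not fixed by constraint counting. Bo, Mari, Song and Makse formulated this question as a satisfiability problem on a random contact network and estimated the threshold numerically. We bound the threshold rigorously, keeping repulsion, Coulomb's law and torque balance. In large dimension $D$ we give upper and lower bounds in terms of the scaled friction coefficient $m=\mu\sqrt D$. The threshold coordination number falls from $4D$ at $m=0$ to $D$ as $m\to\infty$. Its initial decrease is linear in $m$, and at large $m$ its excess over $D$ lies asymptotically between $0.98/\mu^2$ and $1/\mu^2$. The two friction exponents are therefore exactly $\alpha=1$ and $\beta=2$ in this limit. For disks we prove the lower bounds $4.40$ at $\mu=0$ and $4.36$ at $\mu=0.02$, which exclude the reported values near $4$ and $3.75$.

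---

A static granular packing carries its load through a network of contacts. Counting variables and equations gives a mean coordination number $\bar z=2D$ for frictionless spheres, and $\bar z\ge D+1$ for frictional ones. The second count ignores both the sign of the normal forces and the size of $\mu$. Simulations find a smooth decrease between the two values [1,2], usually described by
$$\bar z_c(0)-\bar z_c(\mu)\sim\mu^{\alpha},\qquad \bar z_c(\mu)-\bar z_c(\infty)\sim\mu^{-\beta}.$$

The existing theories of this curve rely on fits or numerics. Wang *et al.* [3] used a fitted interpolation of the constraint count. They obtained $\beta=2$, with $\alpha=1$ for disks and $\alpha=2/3$ in three dimensions. Shen *et al.* [4] modeled the probability of packings with a given number of missing contacts. The exact theory of jamming in infinite dimension [5,6] does not include friction.

Bo, Mari, Song and Makse [7] gave the problem a precise form, later reviewed in Ref. [8]. They drew a random graph with quenched contact directions and asked when the balance equations have an admissible solution. Population dynamics gave a threshold near $2D$ at $\mu=0$ and, for disks, $\alpha=1.03$ and $\beta=0.36$. They noted that this mean-field description should become exact only in large dimension. To our knowledge, the frictional threshold has not been determined in that limit.

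Here we bound it from both sides, closely enough to fix both exponents and the large-friction amplitude to within two percent. We also treat the two-dimensional ensemble of Ref. [7] directly. That positivity doubles a counting threshold is familiar from dense random systems [9–12] and tensegrities [13], so the value $4D$ is the expected one. Our main contribution is the treatment of friction together with torque balance.

## I. Balance equations on a random contact network

Take a graph without self-loops, with $N$ particles and $M$ contacts. A contact $e=ab$ has two *sides*, $h$ on $a$ and $\bar h$ on $b$. The set of sides on $a$ is $\partial a$, and $z_a=|\partial a|$.

As in Ref. [7], different particles have independent geometries. The outward unit normals $n_h$, $h\in\partial a$, are uniform subject to the steric exclusion $n_h\cdot n_{h'}\le1/2$. The two tangent planes of a contact are identified by an independent Haar-distributed isometry $O_h:n_{\bar h}^\perp\to n_h^\perp$, with $O_{\bar h}=O_h^T$. On a tree, this amounts to gluing neighbors with a random twist about the contact axis.

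A force network consists of normal forces $f_e$ and tangential forces $\xi_h\in n_h^\perp$. It is *admissible* if
$$f_e\ge0,\qquad |\xi_h|\le\mu f_e,\qquad \xi_h=O_h\xi_{\bar h}.$$
The net force and torque on a particle are
$$F_a=\sum_{h\in\partial a}(-f_en_h+\xi_h),\qquad \tau_a=\sum_{h\in\partial a}\xi_h\wedge n_h .$$
Here $\xi\wedge n=\xi n^T-n\xi^T$, and antisymmetric matrices have the norm $|\omega|^2=\sum_{i<j}\omega_{ij}^2$. We measure imbalance by the energy of Ref. [7], with the torque rescaled so that both terms have the same order:
$$H=\frac1{2M}\sum_a\left(|F_a|^2+D|\tau_a|^2\right).$$
Let $\mathcal E_K$ be the minimum of $H$ over admissible networks with $\langle f\rangle=1$ and $\langle f^2\rangle\le K$. Brackets denote averages over contacts.

Except in Sec. III B, we work in the limit
$$D\to\infty,\qquad \max_a|z_a/D-c|\to0,\qquad \mu=m/\sqrt D,\qquad c>1 .$$
All estimates are uniform in the graph and in $N$, so $N\to\infty$ may be taken first. We write w.h.p. for "with probability tending to one".

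Following the notion of asymptotic feasibility for sparse linear programs [14], we call $(c,m)$

- **satisfiable** if $\mathcal E_K\to0$ in probability for some $K$;
- **unsatisfiable** if, for every $K$, w.h.p. $\mathcal E_K$ exceeds a positive constant.

In the second case, an exactly balanced network must have diverging $\langle f^2\rangle/\langle f\rangle^2$.

We prove unsatisfiability by virtual work. Give each particle a velocity $u_a$ and an antisymmetric spin $\omega_a$. Write $u_a^\perp$ for the projection of $u_a$ on the tangent plane in question. The closing speed and slip of a contact are
$$\delta_e=n_h\cdot u_a+n_{\bar h}\cdot u_b,\qquad s_e=(u_a^\perp+\omega_an_h)+O_h(u_b^\perp+\omega_bn_{\bar h}).$$
Every admissible network satisfies
$$\sum_a(u_a\cdot F_a+\omega_a\cdot\tau_a)\le-\sum_ef_e(\delta_e-\mu|s_e|).\tag{1}$$

## II. Method

Let $X_a$ be the $D\times z_a$ matrix of normals on $a$. To generate it, normalize the columns of a standard Gaussian matrix $G_a$, and resample if the exclusion is violated. Violation has probability at most $z_a^2e^{-D/8}$. Hence all moments of $\|X_a\|$ are bounded, and all moments of $\|X_a-G_a/\sqrt D\|$ tend to zero. Conditioning on the normals will include conditioning on the $G_a$.

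We write $d=D-1$, $f_a=(f_e)_{e\in\partial a}$, and $\langle\cdot\rangle_a$ for an average over $\partial a$. The variable $Z$ is standard Gaussian. "Almost all particles" means all but $o(N)$, w.h.p.

### A. Normal forces

**Lemma 1.**

(i) *Let $\varphi$ take values in $[L_0,L]\subset(0,\infty)$, and suppose $c\,\mathbb E(Z+\varphi(Z))_+^2<2$. There are $u_a$ with $|u_a|^2\le D$ and $t_e\in[L_0,L]$ such that $\|(\sqrt2\,t-\delta)_+\|=o(\sqrt M)$ w.h.p., and $\langle t\rangle_a\ge\mathbb E\varphi(Z)-o(1)$ at almost all particles.*

(ii) *Let $c\ge3.9$, $\rho\ge0$ and $\rho>\rho_c:=\sqrt{c/2}\,(1-\sqrt c/2)$. There are a constant $L$ and $f_e\in[0,L]$ such that almost all particles have $|X_af_a|\le(\rho+o(1))\sqrt D$ and at least $1.5D$ contacts with $f_e\ge0.005$.*

*These objects depend only on the normals.*

*Proof.* We use Gordon's inequality [15], combined with convex duality as in Refs. [16,17]. With independent standard Gaussian $\nu_a\in\mathbb R$, $\mathsf p_a\in\mathbb R^D$ and $\mathsf q_a\in\mathbb R^{z_a}$, put
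$$Y=\frac1{\sqrt D}\sum_a\big(u_a\cdot G_af_a+\nu_a|u_a||f_a|\big),\qquad Y'=\frac1{\sqrt D}\sum_a\big(|f_a|\,\mathsf p_a\cdot u_a+|u_a|\,\mathsf q_a\cdot f_a\big).$$
The covariance of $Y$ exceeds that of $Y'$ by
$$\frac1D\sum_a(u_a\cdot u_a'-|u_a||u_a'|)(f_a\cdot f_a'-|f_a||f_a'|)\ge0,$$
with equality if $u=u'$ or $f=f'$. For deterministic continuous $\psi$ on compact domains, Gordon's inequality therefore gives
$$\mathbb E\min_f\max_u(Y+\psi)\ge\mathbb E\min_f\max_u(Y'+\psi),\qquad \mathbb E\max_u\min_f(Y+\psi)\le\mathbb E\max_u\min_f(Y'+\psi).$$
The maximum may include further variables. We always take $|u_a|^2\le D$ and $\|f\|^2=O(M)$. The term containing $\nu$ then contributes $O(\sqrt{NM})=o(M)$, and we drop it from $Y$. The variables $Z_e=-(\mathsf q_h+\mathsf q_{\bar h})/\sqrt2$ are independent standard Gaussians.

(i) Take $f\ge0$ with $\|f\|^2\le M$, and maximize also over $t\in[L_0,L]^M$. Set
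$$\psi=-\sqrt2\sum_et_ef_e-\sum_az_a(\mathbb E\varphi-\langle t\rangle_a)_+ .$$
The objective is concave in $(u,t)$ and linear in $f$, so minimum and maximum commute. Its minimum over $f$ is $-\sqrt M\|(\sqrt2t-\delta)_+\|$ minus the last sum, where $\delta$ is computed from $G_a/\sqrt D$. It suffices to show that the expected optimum is at least $-o(M)$.

In $Y'+\psi$ choose $u_a=\sqrt D\,\mathsf p_a/|\mathsf p_a|$ and $t_e=\varphi(Z_e)$. The last sum has mean $o(M)$. The remaining terms are at least
$$\sum_a|f_a|\big(|\mathsf p_a|-\zeta_a/\sqrt2\big),\qquad \zeta_a^2=\sum_{e\in\partial a}(Z_e+t_e)_+^2 .$$
By the hypothesis and the law of large numbers, $\mathbb E(\zeta_a/\sqrt2-|\mathsf p_a|)_+^2=o(D)$. Cauchy–Schwarz gives the required bound.

(ii) Take $f\in[0,L]^M$ and
$$\psi=-\rho\sqrt D\sum_a|u_a|+\sum_az_a\big(0.044-\langle\min(f,0.1)\rangle_a\big)_+ .$$
The objective is convex in $f$ and concave in $u$. Its maximum over $u$ is $\sum_a(|G_af_a|-\rho D)_+$ plus the last sum.

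In $Y'+\psi$ choose $f_e=\min((Z_e)_+,L)$. The last sum has mean $o(M)$, since $0.1\,\mathbb P(Z\ge0.1)>0.044$. The maximum of the other terms is $\sum_a(|f_a||\mathsf p_a|+\mathsf q_a\cdot f_a-\rho D)_+$. Now $(|f_a||\mathsf p_a|+\mathsf q_a\cdot f_a)/D$ converges in mean to a number that tends to $\sqrt{c/2}-c/(2\sqrt2)=\rho_c$ as $L\to\infty$. For large $L$ the expected optimum is thus $o(M)$.

Finally, $\langle\min(f,0.1)\rangle_a\ge0.044-o(1)$ forces $f_e\ge0.005$ on a fraction $0.39-o(1)$ of $\partial a$, and $0.39c>1.5$.

In both parts, replacing $G_a/\sqrt D$ by $X_a$ changes only the error terms. ∎

### B. Geometry of one particle

For $A\subset\partial a$ define $B_A\omega=(\omega n_h)_{h\in A}$. Its transpose maps tangential forces to their torque. With $\eta=D^{-1/2}$, set
$$\Lambda^A=B_A(B_A^TB_A+\eta)^{-1}B_A^T,\qquad \ell^A_h=\frac1d\operatorname{tr}\Lambda^A_{hh}.$$
Then $0\le\Lambda^A\le1$ and $\|B_A^T(1-\Lambda^A)\|\le\sqrt\eta$. We omit $A$ when $A=\partial a$. The eigenvalues of $B^TB$ are the sums of pairs of eigenvalues of $X_aX_a^T$. Define also
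$$\chi_{hh'}=\frac{(2c)^2}{d}\Big\|\Lambda_{hh'}-\frac{\delta_{hh'}}{2c}\Big\|_F^2 .$$

**Lemma 2.** *A particle is w.h.p.* regular, *meaning that it has the following properties.*

(i) *The spectrum of $X_aX_a^T$ is within $o(1)$ of $[(\sqrt c-1)^2,(\sqrt c+1)^2]$, and $|\sum_hn_h|^2=(1+o(1))z_a$.*

(ii) *For every $A$ with $|A|\ge D$, all but $o(D)$ sides in $A$ have $\ell_h^A\le D/(2|A|)+o(1)$. For $A=\partial a$, all but $o(D)$ sides have $\ell_h=1/(2c)+o(1)$.*

(iii) *If $c\le1.1$, there is $\chi_0\in[0,0.96]$, common to all particles, such that for every $w\in[0,1]^{\partial a}$,*
$$\sum_{h'}\chi_{hh'}w_{h'}\le\chi_0w_h+(2c-1-\chi_0)\langle w\rangle_a ,$$
*up to errors whose absolute sum over $h$ is $o(D)$.*

(iv) *If $c\le4$, then for every $A$ with $|A|\ge1.5D$ there is $x\in[-1,1]^A$ with $\sum x_hn_h=0$ and $\sum x_h\ge x_0D$. Here $x_0>0$ is an absolute constant.*

The proof is in the Appendix. The statements hold for all $A$ and $w$ simultaneously, so these may depend on the whole network.

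### C. Passing tangential fields through contacts

Condition on the normals. On fields $y\in\bigoplus_hn_h^\perp$ define the isometric involution $(Sy)_h=O_hy_{\bar h}$. Tangential forces must obey $S\xi=\xi$.

The next lemma adapts Bolthausen's conditioning technique [18], in the form used for orthogonal message passing [19,20], to one Haar matrix per contact.

**Lemma 3.** *Fix an integer $k_*$. Let $|y_{0,h}|\le1$, and let $\mathcal A$ be an operator of bounded norm with $\operatorname{tr}\mathcal A_{hh}=0$ for all $h$. Both may depend on the normals. Define*
$$\sigma_{0,h}=|y_{0,h}|,\qquad \sigma_{k+1,h}^2=\frac1d\sum_{h'}\|\mathcal A_{hh'}\|_F^2\,\sigma_{k,\bar h'}^2 .\tag{2}$$
*Let $\gamma_{k,h}\in n_h^\perp$ be independent centered Gaussians with covariance $1/d$. Put*
$$g_{k,h}=\sigma_{k,\bar h}\gamma_{k,h},\qquad y_{k+1}=\mathcal Ag_k .$$
*The $\gamma$'s can be coupled to the $O_h$ so that the following hold for $k\le k_*$, with root-mean-square errors $O(d^{-1/2})$ uniformly in $h$:*

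(i) *the vectors $y_{k,h}$ and $g_{k,h}$ at a given side are mutually orthogonal, with lengths $\sigma_{k,h}$ and $\sigma_{k,\bar h}$;*

(ii) *$(Sy_k)_h=g_{k,h}$.*

*Proof.* (i) For $k\ge1$, $y_{k,h}$ is Gaussian, with covariance of norm $O(1/d)$ and trace $\sigma_{k,h}^2$. It depends only on $\gamma_{k-1}$. Lengths therefore concentrate, and inner products of independent vectors have variance $O(1/d)$. The remaining product $\gamma_{k-1,h}\cdot y_{k,h}$ is a Gaussian quadratic form. Its variance is $O(1/d)$, and its mean is proportional to $\operatorname{tr}\mathcal A_{hh}=0$.

(ii) We reveal the isometries one vector at a time. Suppose $O_h$ is known between subspaces $U_{\bar h}$ and $U_h$. Between their complements it is still Haar distributed.

To apply it to $y_{k,\bar h}$, split this vector as $y'+y''$ with $y'\in U_{\bar h}$ and $y''\perp U_{\bar h}$. Set
$$O_hy''=|y''|\,P\gamma_{k,h}/|P\gamma_{k,h}|,$$
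where $P$ projects on $U_h^\perp$. This is the correct conditional law, because $\gamma_{k,h}$ has not yet been used. Do this for every side in rounds $k=0,\dots,k_*$, and complete the isometries at the end.

At the moment of this step, $U_{\bar h}$ lies in the span of the $y_{j,\bar h}$ with $j<k$ and the $\gamma_{j,\bar h}$ with $j\le k$. Except for $\gamma_{k-1,\bar h}$, these boundedly many vectors are independent of $\gamma_{k-1}$. So $y_{k,\bar h}$ and $\gamma_{k-1,\bar h}$ both have projections $O(d^{-1/2})$ on their span. Together with (i), this gives $y'=O(d^{-1/2})$. For $k=0$ the same bound is immediate.

Since $U_h$ has bounded dimension, $P\gamma_{k,h}/|P\gamma_{k,h}|=\gamma_{k,h}+O(d^{-1/2})$. The claim follows. ∎

Call a field $v$ *negligible* if $\sum_h\mathbb E|v_h|^2=o(M)$ and its mean squares, conditional on the normals, are uniformly bounded. We write $\simeq$ for equality up to such a field. By Cauchy–Schwarz and the moment bound on $\|X_a\|$, a negligible field has total mean-square torque $o(M)$. Its total mean-square net force is $o(MD)$.

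We use Lemma 3 as follows. Let $0\le\Gamma\le1$ be block diagonal over particles, and put $p_h=\operatorname{tr}\Gamma_{hh}/d$. Let $J$ project on a set of *good* sides, on which $p_h\ge p_*>0$. For multipliers $r_e\in[-1,1]$, take
$$\mathcal A=J(\Gamma-p)\,p^{-1}J\,r,$$
where $p$ and $r$ act by multiplication. Then $\|\mathcal A\|\le1/p_*$ and $\operatorname{tr}\mathcal A_{hh}=0$. Since $\Gamma^2\le\Gamma$,
$$\frac1d\sum_{h'}\|\mathcal A_{hh'}\|_F^2\le\frac{p_h(1-p_h)}{p_*^2}.\tag{3}$$
Moreover, $rg_k+y_{k+1}-\Gamma p^{-1}Jrg_k$ vanishes on good sides. If all but $o(M)$ of the sides that carry these fields are good, then
$$rg_k+y_{k+1}\simeq\Gamma p^{-1}Jr\,g_k .\tag{4}$$

### D. Constructing forces and motions

The first construction turns forces chosen separately by each particle into forces that obey Newton's third law.

**Proposition 4.** *Let $c'>1$, and let $A$ be a set of contacts with $|A\cap\partial a|\ge c'D$ at almost all particles. Let $y_0$ be supported on $A$, with $|y_{0,h}|\le1$ and zero torque on every particle. Both may depend on the normals. For every $\epsilon>0$ there is a field $\xi=S\xi$, supported on $A$, with*
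$$|\xi_h|^2\le\frac{2c'-1}{c'-1},\qquad \mathbb E\sum_a\Big|\sum_{h\in\partial a}(\xi_h-y_{0,h})\Big|^2=o(MD),\qquad \mathbb E\sum_a|\tau_a|^2\le(\epsilon+o(1))M .$$

*Proof.* At regular particles with enough contacts in $A$, take $\Gamma=1-\Lambda^{A\cap\partial a}$ on $A\cap\partial a$. Take $\Gamma=0$ elsewhere, and $r=1$. By Lemma 2(ii) we may use $p_*=1-1/(2c')-o(1)>1/2$. Equations (2) and (3) then give $\sigma_{k,h}^2\le\theta^k$, with $\theta=1/(2c'-1)+o(1)<1$.

Set $\xi=\sum_{k\le k_*}(y_k+Sy_k)$. This field is $S$-invariant, and
$$\xi\simeq y_0+\sum_{k<k_*}(g_k+y_{k+1})+g_{k_*}.$$
By Lemma 3(i), $|\xi_h|^2$ is at most $2/(1-\theta)\to(2c'-1)/(c'-1)$, up to a vanishing error. Shortening the vectors that exceed this bound is a negligible change, and it preserves $S\xi=\xi$.

The field $y_0$ has no torque. By (4) and $\|B_A^T\Gamma\|\le\sqrt\eta$, the middle sum has total mean-square torque $o(M)$. The last term contributes at most $2M\theta^{k_*}$, which is below $\epsilon M$ for large $k_*$.

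The net force on a particle from $g_k$ or $y_{k+1}$ is a $D$-dimensional Gaussian vector with covariance of norm $O(z_a/d)$. Its mean square is $O(D)$, which proves the remaining estimate. ∎

The second construction lets the particles roll so as to reduce slip.

**Proposition 5.** *Let $|u_a|^2\le D$, $r_e\in[0,1]$ and $V_e\in[1,V_*]$ depend only on the normals, with $V_*$ constant. Suppose that*
$$1+\sum_{h'\in\partial a}\chi_{hh'}r_{e'}^2V_{e'}\le V_e\tag{5}$$
*at every side $h$, up to errors of total absolute size $o(M)$ w.h.p. Here $e,e'$ are the contacts of $h,h'$. For every $\epsilon>0$ there are spins such that, w.h.p., $\sum_a|\omega_a|^2=O(MD)$ and*
$$\big\|\big(|s|/\sqrt D-(1-r)\sqrt{2V}\big)_+\big\|\le\epsilon\sqrt M .$$

*Proof.* Take $y_{0,h}=u_a^\perp/\sqrt D$, $\Gamma=\Lambda$ and multipliers $-r$. The good sides are those on regular particles with $\ell_h=1/(2c)+o(1)$.

Let $T$ be the positive linear map in (2). Its row and column sums are bounded. Hypothesis (5) gives $1+TV\le V$, up to an error $o(M)$ in $\ell^1$. Iterating, with errors of the same order,
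$$\sum_{k\le k_*}\sigma_{k,h}^2\le V_e,\qquad \sigma_{k_*,h}^2\le(1-1/V_*)^{k_*}V_* .$$
Choose
$$\omega=-\sqrt D\,(B^TB+\eta)^{-1}B^Tp^{-1}Jr\sum_{k<k_*}g_k .$$
Lemma 2(i) gives the bound on the spins. By (4),
$$v:=y_0+B\omega/\sqrt D\simeq\sum_{k\le k_*}y_k-\sum_{k<k_*}rg_k .$$
The slip is $\sqrt D\,(1+S)v$. Since $Sy_k\simeq g_k$ and $Sg_k\simeq y_k$,
$$(1+S)v\simeq(1-r)\sum_{k<k_*}(y_k+g_k)+y_{k_*}+g_{k_*}.$$
Apply Lemma 3(i) and take $k_*$ large. ∎

## III. Results

### A. The threshold in large dimension

**Theorem 1.** *There are absolute constants $c_1>1$ and $C_0$ such that $(c,m)$ is*

(a) *unsatisfiable if*
$$c\,\mathbb E(Z+\kappa)_+^2<2,\qquad \kappa=m\sqrt{\frac{2c-2}{2c-1}};$$

(b) *unsatisfiable if $c<c_1$ and $m^2(c-1)\le0.98$;*

(c) *satisfiable if*
$$m^2>\frac1c+\frac1{c-1};$$

(d) *satisfiable if $c>4$, or if $3.9\le c\le4$ and $m>C_0(4-c)$.*

*Proof.* For (a) and (b) we combine Lemma 1(i) with Proposition 5. Suppose we have arranged that
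$$m(1-r_e)\sqrt{2V_e}\le\sqrt2\,t_e-b_0\quad\text{for all }e\tag{6}$$
for some constant $b_0>0$. If $\langle f\rangle=1$ and $\langle f^2\rangle\le K$, the right side of (1) is then at most
$$-\big(b_0-\sqrt K\,(m\epsilon+o(1))\big)M .$$
This is below $-b_0M/2$ for small $\epsilon$. Also $\sum_a(|u_a|^2+|\omega_a|^2/D)=O(M)$, so the left side of (1) has magnitude $O(M\sqrt H)$. Hence $H$ is bounded below by a positive constant.

(a) Put $\theta=2c-1$, $r_e=1/\theta$ and $V_e=\theta/(\theta-1)$. By the calculation in (3) and Lemma 2(ii), the row sums of $\chi$ are at most $\theta+o(1)$ on all but $o(M)$ sides, and are bounded on the rest. Thus (5) holds. The left side of (6) equals $\sqrt2\,\kappa$. Apply Lemma 1(i) with $\varphi$ a constant slightly larger than $\kappa$.

(b) For $\lambda=1.362$, the Gaussian integrals are
$$\mathbb E\max(Z,\lambda)^2=1.9959\ldots,\qquad \mathbb E(\lambda-Z)_+=1.4018\ldots$$
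Let $\varphi(Z)$ be $\lambda-Z$ clipped to $[1/L,L]$. For fixed large $L$ we have $\mathbb E(Z+\varphi)_+^2<2$ and $(\mathbb E\varphi)^2>1.96$. Lemma 1(i) therefore applies when $\Delta=c-1$ is small. Choose
$$w_e=\frac{2t_e}{\mathbb E\varphi},\qquad r_e=1-\Delta w_e,\qquad V_e=\frac{W}{1-\chi_0r_e^2}.$$
By Lemma 2(iii), condition (5) follows if, at almost all particles,
$$\frac1W\le1-(1+2\Delta-\chi_0)\Big\langle\frac{r^2}{1-\chi_0r^2}\Big\rangle_a=\frac{2\Delta(\langle w\rangle_a-1)}{1-\chi_0}+O(\Delta^2).$$
Since $\langle w\rangle_a\ge2-o(1)$, we may take $W=(1-\chi_0)(1+C\Delta)/(2\Delta)$ with a large constant $C$. Then $V_e=(1+O(\Delta))/(2\Delta)$. The left side of (6) becomes
$$(1+O(\Delta))\,\frac{2m\sqrt\Delta}{\mathbb E\varphi}\,t_e .$$
For $m^2\Delta\le0.98$ we have $2m\sqrt\Delta/\mathbb E\varphi<\sqrt2$, with a fixed gap. Since $t_e\ge1/L$, (6) holds for small $\Delta$.

(c) Set $f_e=1$. The normal forces on $a$ sum to $-k_a$, where $k_a=\sum_hn_h$. At regular particles let $y_{0,h}$ be the projection of $k_a/|k_a|$ on $n_h^\perp$. Put $y_0=0$ elsewhere.

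This field has no torque, because $k_a\wedge\sum_hn_h=0$. By Lemma 2(i), the forces $y_{0,h}/\sqrt{cD}$ sum to $k_a+o(\sqrt D)$ at regular particles. The other particles contribute $o(1)$ to $H$, by the moment bound on $\|X_a\|$.

Apply Proposition 4 to all contacts, with $c'$ just below $c$, and divide the resulting field by $\sqrt{cD}$. Then $\mathbb EH=O(\epsilon)+o(1)$, with $\epsilon$ arbitrary. Coulomb's law holds as soon as
$$m^2\ge\frac{2c'-1}{c(c'-1)},$$
and the right side tends to $1/c+1/(c-1)$ as $c'\uparrow c$.

(d) If $c>4$, then $\rho_c<0$. Lemma 1(ii) with $\rho=0$ gives $H\to0$ without tangential forces.

If $3.9\le c\le4$, then $\rho_c\le(4-c)/5$. Put $C_0=160/x_0$ and $\rho=x_0m/800$, so that $\rho>\rho_c$. Take $f$ from Lemma 1(ii), and let $A=\{e:f_e\ge0.005\}$. At almost all particles, Lemma 2(iv) supplies coefficients $x_h$ on $A\cap\partial a$. Consider the tangential forces
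$$x_h\,\frac{(X_af_a)^\perp}{\sum_{h'}x_{h'}} .$$
They have zero torque, because $\sum x_hn_h=0$. They sum to $X_af_a+o(\sqrt D)$, and their lengths are at most $2\rho/(x_0\sqrt D)$.

Apply Proposition 4 with $c'=1.5$, in units of this last length. The resulting forces are supported on $A$ and have lengths at most
$$\frac{4\rho}{x_0\sqrt D}=0.005\,\mu .$$
They are therefore admissible, and $\mathbb EH=O(\epsilon)+o(1)$.

In both cases $f\le L$, and w.h.p. $\langle f\rangle$ is bounded below. Rescaling gives $\langle f\rangle=1$ with a fixed $K$. ∎

Let $c_-(m)$ be the largest number such that every $c\in(1,c_-)$ is unsatisfiable. Let $c_+(m)$ be the smallest number above which every $c$ is satisfiable. The threshold $\bar z_c/D$ lies between them.

**Corollary.** *We have $c_\pm(0)=4$. For small $m$,*
$$m/C_0\le4-c_\pm(m)\le6m .$$
*For large $m$,*
$$0.98\le m^2\big(c_\pm(m)-1\big)\le1+o(1).$$

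*Proof.* Since $\mathbb E(Z+\kappa)_+^2=\frac12+\kappa\sqrt{2/\pi}+O(\kappa^2)$, part (a) gives
$$4-c_-\le8\sqrt{12/(7\pi)}\;m+O(m^2),$$
and the coefficient is less than $6$. Parts (d), (b) and (c) give the other three bounds. ∎

Thus $\alpha=1$ and $\beta=2$. In the original variables, the large-$m$ law is $\bar z_c-D\approx1/\mu^2$. Satisfiability is monotone in $\mu$. Hence, at any fixed $\mu>0$, every $c>1$ is satisfiable, and the frictional Maxwell count is attained to leading order in $D$.

### B. Lower bounds for disks

Now take $D=2$ and let $N\to\infty$ in a uniformly random graph with degree distribution $R(z)$ on $\{3,4,5\}$. Reference [7] uses $R(z)\propto e^{-(z-z_0)^2/2}$. In this subsection, balance is exact.

Put $b=(6/\pi)\arctan\mu$. Let $\mathrm B_{j,k}$ be a beta variable with parameters $j,k$, and define
$$T_{z,j}=\mathbb P\big(j+(6-z)\mathrm B_{j,z-j}>3+b\big),$$
$$Q_z(q)=1-(1-q)^{z-1}-\sum_{j=1}^{z-1}\big[2q+(z-j-1)q^2\big](1-q)^{j-1}T_{z,j}.$$

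**Theorem 2.** *Suppose that $Q(q):=\sum_zzR(z)Q_z(q)/\bar z<q$ for all $q\in(0,1]$. Then, w.h.p., every balanced admissible network has $f_e>0$ on only $o(N)$ contacts. For the distribution of Ref. [7], this conclusion holds in each of the cases*
$$\mu=0,\ \bar z\le4.40;\qquad \mu\le0.02,\ \bar z\le4.36;\qquad \mu\le0.1,\ \bar z\le4 .$$

*Proof.* The loaded contacts of a disk cannot leave an angular gap larger than $\pi+2\arctan\mu$. Otherwise all their forces would have components of the same strict sign along the bisector of the gap.

Declare every side open at stage $0$. At the next stage, declare $h\in\partial a$ open if no such gap is left by $h$ together with those other $h'\in\partial a$ for which $\bar h'$ was open. By induction, both sides of a loaded contact stay open at every stage.

The graph is locally a tree. The limiting fraction of open sides therefore obeys a recursion, in which each other contact of a disk is retained independently with probability $q$. In units of $60^\circ$, the gaps between consecutive normals equal $1$ plus a uniform partition of $6-z$. A union of $j$ consecutive gaps is thus too large with probability $T_{z,j}$.

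At most one gap between retained contacts can be too large. The expected number of such gaps made of $j<z$ pieces is $[2q+(z-j-1)q^2](1-q)^{j-1}T_{z,j}$. The side $h$ is alone with probability $(1-q)^{z-1}$. The recursion is therefore $q\mapsto Q(q)$. It tends to zero under the hypothesis, which proves the first statement.

For $b\le0.2$, the probabilities that are neither $0$ nor $1$ are
$$T_{3,1}=\tfrac{(1-b)^2}9,\quad T_{3,2}=1-\tfrac{(1+b)^2}9,\quad T_{4,2}=\tfrac{2-3b+b^3}4,\quad T_{4,3}=1-\tfrac{b^3}8,\quad T_{5,3}=1-4b^3+3b^4 .$$
Also $T_{5,4}=1$, and the others vanish. Substitution gives
$$\frac{Q_3}q\le\frac23q+b,\qquad \frac{Q_4}q\le\frac32q-\frac12q^2+\frac94b(1-q),\qquad \frac{Q_5}q\le3q-2q^2+8b^3 .$$
For $q\le1/3$, all three bounds are below $1$. For $q\ge1/3$, they increase with $z$. The law $zR(z)/\bar z$ increases stochastically with $z_0$, so it suffices to check the largest $z_0$ in each case.

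Averaging the bounds gives a quadratic $A_0+A_1q-A_2q^2$, with maximum $A_0+A_1^2/(4A_2)$:

| $\mu$ | $e^{z_0-4}$ | $\bar z$ | $A_0$ | $A_1$ | $A_2$ | maximum |
|---|---|---|---|---|---|---|
| 0 | 2.18 | 4.401 | 0 | 2.30564 | 1.32995 | $<0.9994$ |
| 0.02 | 2 | 4.362 | 0.03473 | 2.22856 | 1.28752 | $<0.9992$ |
| 0.1 | 1 | 4 | 0.25156 | 1.64906 | 0.91110 | $<0.9979$ |

The conclusion extends to smaller $\mu$ by monotonicity. ∎

Reference [7] places the threshold in $[3.94,4.02]$ at $\mu=0$ and in $[3.70,3.80]$ at $\mu=0.02$. Theorem 2 excludes both intervals.

## IV. Discussion and Conclusion

We have located the satisfiability transition of force and torque balance in the large-dimensional limit of the ensemble of Ref. [7]. The crossover occurs at $\mu\sim D^{-1/2}$. The exponent $\alpha=1$ agrees with the numerical estimate for disks. The exponent $\beta=2$ agrees with the empirical formula of Ref. [3], and differs from the value $0.36$ of Ref. [7].

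The origin of $\beta=2$ is visible in Proposition 4. A tangential force passed to a neighbor creates a torque, which that neighbor must pass on. Each step multiplies the squared amplitude by $1/(2c-1)$. The accumulated squared force is thus of order $1/(c-1)$, and Coulomb's law requires $m^2(c-1)\gtrsim1$.

The results also change the interpretation of the threshold. Physical frictionless packings have $\bar z=2D$, whereas the ensemble needs $4D$ in large dimension and at least $4.40$ for disks. The ensemble threshold is therefore not a lower bound for physical packings. Their geometry must be correlated with the forces in a way that independent normals omit. A possible cause of the lower numerical values in Ref. [7] is that normalized message densities cannot represent contacts forced to carry no load. We have not tested this explanation.

Several questions remain open. Theorem 1 concerns an imbalance that vanishes as $D\to\infty$, rather than exact solutions at finite $D$. We have not shown that $c_-=c_+$ at intermediate $m$. The exponents are established with $D\to\infty$ taken first, and may differ at fixed $D$. We have not addressed the distribution of small forces.

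## Appendix: Proof of Lemma 2

The exclusion has probability $1-o(1)$, so we may take the normals to be independent.

**(i)** The extreme singular values of $G_a$ are within $o(\sqrt D)$ of $\sqrt{z_a}\pm\sqrt D$ w.h.p. [21]. The variable $|\sum n_h|^2$ has mean $z_a$ and variance $O(D)$.

**(ii)** The matrix $B_A$ is linear in the normals, and $\|B_A-B_A'\|_F^2=d\sum_h|n_h-n_h'|^2$. The function $s^2/(s^2+\eta)$ is $\eta^{-1/2}$-Lipschitz. Applying it to the symmetric dilation of $B_A$ shows that $\Lambda^A$ is an $O(\eta^{-1/2})$-Lipschitz function of $B_A$ in Frobenius norm.

For multipliers $\varsigma_h,w_h\in[-1,1]$, the functions
$$\operatorname{tr}(\varsigma\Lambda^A),\qquad \operatorname{tr}(\varsigma\Lambda^Aw\Lambda^A)$$
are therefore $O(D^{3/2}\eta^{-1/2})$-Lipschitz in the normals. On a product of spheres $S^{D-1}$, an $L$-Lipschitz function deviates from its mean by $t$ with probability at most $2e^{-c_0Dt^2/L^2}$, where $c_0$ is absolute [22]. A deviation of $D^{15/8}$ thus has probability $e^{-\Omega(D^{5/4})}$.

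A union bound covers all subsets $A$ and all multipliers with entries in $\{0,\pm1\}$, since there are $e^{O(D)}$ choices. In particular,
$$\sum_{h\in A}|\ell_h^A-\mathbb E\ell_h^A|=o(D)\quad\text{for all }A .$$
By exchangeability,
$$\mathbb E\ell_h^A=\frac{\mathbb E\operatorname{tr}\Lambda^A}{d|A|}\le\frac D{2|A|}.$$
For $A=\partial a$, part (i) bounds the eigenvalues of $B^TB$ from below. Hence $\operatorname{tr}\Lambda=(1-o(1))Dd/2$, which gives the second claim.

**(iii)** The same estimate lets us replace $\sum_{h'}\chi_{hh'}w_{h'}$ by its mean, with total absolute error $o(D)$. This holds for $w\in\{0,1\}^{\partial a}$, and by convexity on the whole cube.

Put $\chi_0=\mathbb E\chi_{hh}$. The off-diagonal means are all equal. The mean row sum is at most $2c-1+o(1)$, by $\Lambda^2\le\Lambda$ and (ii). This gives the stated inequality.

To bound $\chi_0$, note that $B_hB_h^T$ is the identity on $n_h^\perp$, where $B_h\omega=\omega n_h$. For $c\le1.1$, part (i) then gives $\Lambda_{hh}\ge(\|B\|^2+\eta)^{-1}\ge0.11$. From $(\Lambda_{hh}-0.11)(1-\Lambda_{hh})\ge0$ we obtain
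$$\chi_0\le(2c-1)(1-0.22c)+o(1)<0.96 .$$
Changing $z_a$ by $o(D)$ perturbs $\Lambda$ by a bounded matrix of rank $o(D^2)$. This changes $\chi_0$ by $o(1)$, so one value serves for all particles.

**(iv)** Fix $I\subset\partial a$ with $|I|=\lceil1.2D\rceil$. Suppose some vector $v$ satisfies $|1-n_h\cdot v|\le t$ for all $h\in I$, with $t$ a small constant. W.h.p. all column norms of $G_a$ are $(1+o(1))\sqrt D$. The all-ones vector in $\mathbb R^I$ is then within $2t\sqrt{|I|}$ of the row space of $G_a$ restricted to $I$.

This row space is a uniformly random subspace of codimension $k=|I|-D$. The projection of a fixed unit vector on a random $k$-dimensional subspace of $\mathbb R^n$ has length at most $s<\sqrt{k/n}$ with probability at most $(s\sqrt{en/k})^k$ [23]. Our event therefore has probability at most $(9t)^{0.2D}$. For a small absolute $t$, this beats the $2^{z_a}$ choices of $I$.

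So w.h.p. every $v$ has $|1-n_h\cdot v|>t$ on all but $1.2D$ sides. For $|A|\ge1.5D$, linear programming duality gives
$$\max\Big\{\sum_{h\in A}x_h:\ |x_h|\le1,\ \sum_{h\in A}x_hn_h=0\Big\}=\min_v\sum_{h\in A}|1-n_h\cdot v|\ge0.3\,tD .$$
Take $x_0=0.3t$. ∎
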